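\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symmetry breaking in Nishimura's matrix model]{On the spontaneous
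breaking of rotational symmetry in Nishimura's matrix model:\\
A Coulomb gas solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gaussian four-matrix model with a chiral fermion determinant that
Nishimura proposed as a model of dynamical compactification. Its measure is
complex, and for a finite ratio $r$ of flavors to colors its vacuum has been known
only through approximations and simulations. For all mass terms that preserve an
$\SO(2)$ subgroup we rewrite the partition function, at finite matrix size, as that
of a positive Coulomb gas. We deduce that $\SO(4)$ is spontaneously broken for
every $r>0$ and compute the extents of spacetime exactly, in terms of the second
moments of a droplet that fills the fraction $1/(1+r)$ of a three-sphere.
In place of the single $\SO(2)$-symmetric vacuum favored by the Gaussian
expansion, there is a continuum of inequivalent vacua with equal free energy, whose
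unbroken groups are $\SO(2)$, $\SO(2)\times\SO(2)$ and $\SO(3)$.
\end{abstract}
\maketitle

\section{Introduction}

In the IKKT matrix model \cite{IKKT}, spacetime is described by ten Hermitian
matrices, and its dimension is a dynamical quantity \cite{AIKKT}. Fewer than ten
directions can become large only if rotational symmetry breaks spontaneously.
Nishimura and Vernizzi \cite{NV} argued that, in Euclidean signature, the complex
phase of the fermionic integral causes such a breaking. The same phase makes the
proposal hard to test: expectation values result from strong cancellations, and
the usual probabilistic tools do not apply.

To examine the mechanism in a simpler setting, Nishimura \cite{Nishimura}
introduced a model with a Gaussian bosonic action. Its four-dimensional version
has four Hermitian matrices $A_\mu$ of size $N$, coupled to $M$ flavors of Weyl
fermions. The large-$N$ limit is taken at fixed $r=M/N$, and the order parameters
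are the \textit{extents} $\lambda_\mu=\langle\frac1N\Tr A_\mu^2\rangle$. This model
became the test case for methods that were later applied to the IKKT model
itself, see e.g.\ \cite{CL10}. The following is known about it.
\begin{itemize}\setlength\itemsep{.4em}
\item \textit{Few flavors.} To first order in $r$ the extents are
$(1+r,1+r,1+r,1-r)$, so that $\SO(3)$ survives \cite{Nishimura}.
\item \textit{Gaussian expansion.} Nishimura, Okubo and Sugino \cite{NOS} compared
an $\SO(3)$-symmetric with an $\SO(2)$-symmetric ansatz at finite $r$, and found
a lower free energy for the latter. At $r=1$ its extents are approximately
$(2.1,2.1,1.0,0.8)$.
\item \textit{Simulations.} The factorization method \cite{AAN} and the complex
Langevin method \cite{IN} both gave support to a breaking down to $\SO(2)$.
\end{itemize}
To our knowledge, neither a proof of symmetry breaking nor the exact extents have
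been obtained for any fixed $r>0$.

This article gives both, for every $r>0$. As usual, one perturbs the action by
masses $m_\mu=1+\eps\kappa_\mu$ and sends $\eps$ to zero after $N\to\infty$. We
treat all perturbations that preserve some continuous rotational symmetry, that is,
those in which two of the masses coincide. The limiting extents are
\begin{equation}\label{intro}
 \Lambda_\mu=\frac12+2(1+r)^2\int_{\Omega}\omega_\mu^2\,\dd\omega\,.
\end{equation}
Here $\dd\omega$ is the uniform probability measure on $S^3\subset\R^4$, and
$\Omega$ is the region of measure $1/(1+r)$ on which
$\sum_\mu\kappa_\mu\omega_\mu^2$ is smallest. The vacuum thus retains the direction
of the perturbation after this has been removed. The case of four distinct masses
is not needed to establish the breaking, and we do not solve it.

The method is to trade matrices acting on color for matrices acting on flavor. In
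\cite{Nishimura} this is done for all the bosonic matrices, which is effective when
there are few flavors. We do it for only two of the four. The resulting Dirac
operator has coefficients in $M_N(\C)\otimes M_M(\C)$ and involves only two
directions of spacetime, so its determinant is non-negative. The identity behind
this step is a duality from the theory of the Ginibre ensemble \cite{NK,FR,Grela}.

Section \ref{sec:model} defines the model. In Section \ref{sec:gas} we obtain the
Coulomb gas, and in Section \ref{sec:weak} its response to a weak perturbation.
The main result, Theorem \ref{thm:main}, is proven in Section \ref{sec:vacua} and
then compared with the earlier predictions. Sections \ref{sec:concl} and
\ref{sec:outlook} contain the conclusions and the remaining questions. Some
standard Gaussian integrals are derived in Appendix \ref{app}.

\section{The matrix model and its order parameters}\label{sec:model}

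Let $\Gamma_k=\ii\sigma_k$ for $k=1,2,3$, with $\sigma_k$ the Pauli matrices, and
let $\Gamma_4=1_2$. The \textit{chiral Dirac operator} of four Hermitian matrices
$A_1,\dots,A_4\in M_N(\C)$ is
\begin{equation}\label{Dirac}
 D=\sum_{\mu=1}^4\Gamma_\mu\otimes A_\mu
  =\begin{pmatrix}X&Y\\-Y^*&X^*\end{pmatrix},
 \qquad X=A_4+\ii A_3\,,\quad Y=A_2+\ii A_1\,.
\end{equation}
Each flavor of fermions contributes a factor $\det D$, which is in general complex.

\begin{definition}
For $m\in(0,\infty)^4$, let $\E_m$ denote the expectation in the Gaussian
probability measure with density proportional to
$\exp(-\frac N2\sum_\mu m_\mu\Tr A_\mu^2)$. The matrices are not required to be
traceless. For $N,M\geq1$, the \textit{partition function} and the
\textit{extents} are
\[
 \Z(m)=\E_m\big[(\det D)^M\big]\,,\qquad
 \lambda_\mu(m)=\frac{1}{\Z(m)}\,\E_m\Big[\frac1N\Tr (A_\mu^2)\,(\det D)^M\Big]\,,
\]
the latter being defined where $\Z(m)\neq0$. The symmetric model is
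$m=\one:=(1,1,1,1)$.
\end{definition}

\begin{lemma}\label{lem:sym}
The function $\Z$ is a symmetric polynomial in the $1/m_\mu$, homogeneous of degree
$NM$. A permutation of the masses permutes the extents in the same way, and
$\lambda_\mu(cm)=\lambda_\mu(m)/c$ for $c>0$. Moreover,
\begin{equation}\label{virial}
 \lambda_\mu=\frac1{m_\mu}-\frac{2}{N^2}\,\frac{1}{\Z}\frac{\partial\Z}{\partial m_\mu}\,,
 \qquad\qquad \sum_\mu m_\mu\lambda_\mu=4+\frac{2M}N\,.
\end{equation}
\end{lemma}

\begin{proof}
The $\Gamma_\mu$ form an orthonormal basis of the quaternions. A rotation of
$(A_1,\dots,A_4)$ by an element of $\SO(4)$ therefore maps $D$ to
$(u\otimes1)D(u'\otimes1)$ with $u,u'\in\mathrm{SU}(2)$, and preserves $\det D$.
Every permutation of the $A_\mu$ is a rotation, up to a change of sign of one of
them. This gives the statements on permutations. Polynomiality and scaling follow
from Wick's theorem, since $(\det D)^M$ is homogeneous of degree $2NM$.
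The first equation in \eqref{virial} is obtained by differentiating the Gaussian
density, whose normalization is proportional to $\prod_\mu m_\mu^{N^2/2}$. The
second one is then Euler's identity.
\end{proof}

In particular, $\lambda_\mu(\one)=1+M/(2N)$ for all $\mu$. The expectation of
$\Tr(A_\mu A_\nu)$ vanishes for $\mu\neq\nu$ and all $m$, as one sees by reversing
the signs of $A_\mu$ and of a third matrix.

\begin{definition}\label{def:ssb}
A \textit{source} is a vector $\kappa\in\R^4$ that is not a multiple of $\one$. It
is \textit{axial} if two of its entries coincide. Let $M=M(N)$ satisfy
$M/N\to r\in(0,\infty)$. We say that $\kappa$ \textit{selects the vacuum}
$\Lambda\in\R^4$ if
\[
 \lim_{\eps\downarrow0}\ \limsup_{N\to\infty}\
 \big|\lambda_\mu(\one+\eps\kappa)-\Lambda_\mu\big|=0\qquad\text{for each }\mu\,.
\]
The symmetry is \textit{spontaneously broken} if some source selects a vacuum
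other than $(1+\frac r2)\one$.
\end{definition}

\section{From the chiral determinant to a Coulomb gas}\label{sec:gas}

\subsection{A Dirac operator on color and flavor}
A \textit{Ginibre matrix of variance $v$} is a random complex square matrix $G$ with
density proportional to $\exp(-\Tr (GG^*)/v)$. For a partition $\alpha$ we write
$\alpha'$ for its conjugate, $h_\alpha=h_{\alpha'}$ for the product of its hook
lengths, and $s_\alpha(P)$ for the Schur polynomial in the eigenvalues of a matrix
$P$. We need the dual Cauchy identity \cite[Ch.~I, \S4]{Macdonald},
\begin{equation}\label{Cauchy}
 \det(1+P\otimes Q)=\sum_\alpha s_\alpha(P)\,s_{\alpha'}(Q)\,,
\end{equation}
in which the sum is finite, and two known averages (cf.\ \cite{FR}).

\begin{lemma}\label{lem:Schur}
If $G$ is an $n\times n$ Ginibre matrix of variance $v$ and $P,Q\in M_n(\C)$, then
\begin{subequations}
\begin{align}
 \E\, s_\alpha(PG^*QG)&=v^{|\alpha|}h_\alpha\, s_\alpha(P)\,s_\alpha(Q)\,,\label{SchurA}\\
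 \E\, s_\alpha(G)\overline{s_\gamma(G)}&=\delta_{\alpha\gamma}\,v^{|\alpha|}h_\alpha\, s_\alpha(1_n)\,.\label{SchurB}
\end{align}
\end{subequations}
\end{lemma}

A proof is given in Appendix \ref{app}. For scalar or diagonal $X$, the next
statement is the known duality for characteristic polynomials of Ginibre matrices
\cite{NK,FR,Grela}. We include a proof because our $X$ is not normal.

\begin{lemma}\label{lem:dual}
Let $Y$ and $W$ be Ginibre matrices of the same variance $v$, of sizes $N$ and $M$
respectively. For every $X\in M_N(\C)$,
\begin{equation}\label{dual}
 \E\,\det\begin{pmatrix}X&Y\\-Y^*&X^*\end{pmatrix}^{\!M}
 =\E\,\big|\det(X\otimes1_M-1_N\otimes W)\big|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $X$ is invertible. Put $Q=X^{-1}$. Taking the Schur
complement shows that the block determinant equals
$|\det X|^2\det(1+Q^*Y^*QY)$. Expand the $M$-th power of the last factor by
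\eqref{Cauchy}, with $1_M$ as second matrix, and apply \eqref{SchurA}. The left side
of \eqref{dual} becomes
\begin{equation}\label{common}
 |\det X|^{2M}\sum_\alpha v^{|\alpha|}h_\alpha\,s_{\alpha'}(1_M)\,|s_\alpha(Q)|^2\,.
\end{equation}
On the right side, \eqref{Cauchy} gives
\[
 \det(X\otimes1_M-1_N\otimes W)
 =(\det X)^M\sum_\alpha(-1)^{|\alpha|}s_\alpha(Q)\,s_{\alpha'}(W)\,.
\]
By \eqref{SchurB}, the mean of its squared modulus is again \eqref{common}.
\end{proof}

\begin{remark}
The integrand on the right of \eqref{dual} is the determinant of an operator of the
form \eqref{Dirac} over $M_N(\C)\otimes M_M(\C)$, whose off-diagonal blocks vanish.
It is non-negative, and it depends on $X$ only through its eigenvalues.
\end{remark}

\subsection{The partition function}
Let $\Delta(z)=\prod_{i<j}(z_j-z_i)$. By Ginibre's theorem \cite{Ginibre}, the
eigenvalues of a Ginibre matrix of variance $v$, listed in random order, have density
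proportional to $|\Delta(z)|^2\exp(-\sum_j|z_j|^2/v)$. The following
normalization constant is also computed in Appendix \ref{app}.

\begin{lemma}\label{lem:J}
For $p,q>0$,
\[
 J_n(p,q):=\int_{\C^n}|\Delta(z)|^2\prod_{j=1}^n\ee^{-p(\im z_j)^2-q(\re z_j)^2}\dd^2z_j
 =\frac{\pi^n}{(pq)^{n/2}}\Big(\frac1{2p}+\frac1{2q}\Big)^{\binom n2}\prod_{j=1}^nj!\,.
\]
\end{lemma}

From now on $K=N+M$. We denote by $\mathbf P_K$ and $\mathbf E_K$ probability and
expectation for the \textit{Ginibre gas}, whose density on $\C^K$ is proportional
to $|\Delta(z)|^2\exp(-K\sum_j|z_j|^2)$. For a function $g$ on $\C$, let $e_N[g]$
be the $N$-th elementary symmetric polynomial in $g(z_1),\dots,g(z_K)$.
If two masses coincide, Lemma \ref{lem:sym} allows us to assume $m_1=m_2=1$.

\begin{proposition}\label{prop:gas}
Let $m=(1,1,m_3,m_4)$ with $m_3,m_4>0$, and put
$U(z)=(m_3-1)(\im z)^2+(m_4-1)(\re z)^2$. Then
\begin{equation}\label{gas}
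 \Z(m)=\Z(\one)\,(m_3m_4)^{N/2}\Big(\frac1{2m_3}+\frac1{2m_4}\Big)^{-\binom N2}
 \binom KN^{-1}\mathbf E_K\, e_N\big[\ee^{-KU}\big]\,,
\end{equation}
where
\begin{equation}\label{Zone}
 \Z(\one)=\Big(\frac2N\Big)^{NM}\frac{\prod_{j=1}^Kj!}{\prod_{j=1}^Nj!\,\prod_{j=1}^Mj!}\,.
\end{equation}
In particular, $\Z(m)>0$ whenever two masses coincide.
\end{proposition}

\begin{proof}
The matrices $X$ and $Y$ in \eqref{Dirac} are independent, and $Y$ is a Ginibre
matrix of variance $2/N$. By Lemma \ref{lem:dual},
\[
 \Z(m)=\E\prod_{i=1}^N\prod_{j=1}^M|x_i-w_j|^2\,,
\]
where the $x_i$ are the eigenvalues of $X$, and the $w_j$ are those of an independent
$M\times M$ Ginibre matrix of variance $2/N$. Next,
\[
 m_3\Tr A_3^2+m_4\Tr A_4^2=\tfrac12(m_3+m_4)\Tr (XX^*)+\tfrac12(m_4-m_3)\re\Tr X^2\,.
\]
The law of $X$ is thus a Ginibre law reweighted by a function of the eigenvalues,
and these have density proportional to
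\[
 |\Delta(x)|^2\prod_i\exp\Big(-\frac N2\big[m_3(\im x_i)^2+m_4(\re x_i)^2\big]\Big)\,.
\]
The two Vandermonde factors and $\prod_{i,j}|x_i-w_j|^2$ combine into
$|\Delta(x,w)|^2$. In the variables $z=\sqrt{N/(2K)}\,(x,w)\in\C^K$ we get
\[
 \Z(m)=\Big(\frac2N\Big)^{NM}\frac{J_K(1,1)}{J_N(m_3,m_4)\,J_M(1,1)}\;
 \mathbf E_K\prod_{j=1}^N\ee^{-KU(z_j)}\,.
\]
By symmetry in the $z_j$, the expectation equals
$\binom KN^{-1}\mathbf E_K\,e_N[\ee^{-KU}]$. Lemma \ref{lem:J} now gives both
formulae.
\end{proof}

The simplest case already exhibits the symmetry breaking.

\begin{example}[Two pairs of equal masses]\label{ex:qbin}
Let $m=(1,1,1/q,1/q)$, so that $U$ is radial. Expanding both Vandermonde
determinants and using the orthogonality of the monomials, one finds
$\mathbf E_K\prod_j(1+\tau\ee^{-KU(z_j)})=\prod_{k=1}^K(1+\tau q^k)$. The $q$-binomial
theorem then turns \eqref{gas} into
\[
 \Z(m)=\Z(\one)\binom KN^{-1}B(q)\,,\qquad B(q)=\prod_{j=1}^N\frac{1-q^{M+j}}{1-q^j}\,.
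\]
By \eqref{virial}, $\lambda_3=\lambda_4=q+q^2B'(q)/(N^2B(q))$. For fixed $q<1$ the
ratio $B'/B$ is bounded uniformly in $N$ and $M$, and for $q>1$ one can use
$B(q)=q^{NM}B(1/q)$. Together with the sum rule in \eqref{virial} this gives
\[
 \lim_{N\to\infty}\lambda(m)=
 \begin{cases}
 (1+r,\ 1+r,\ q,\ q)&\text{if }q<1\,,\\
 (1,\ 1,\ (1+r)q,\ (1+r)q)&\text{if }q>1\,.
 \end{cases}
\]
Each extent jumps by $r$ at the symmetric point.
\end{example}

\section{The weakly perturbed Ginibre gas}\label{sec:weak}

Throughout this section, limits are taken along a sequence of triples $(N,M,\eps)$
with $\eps>0$ and
\begin{equation}\label{regime}
 N\to\infty\,,\qquad M/N\to r\in(0,\infty)\,,\qquad \eps\to0\,,\qquad
 \eps K\to\beta\in(0,\infty]\,.
\end{equation}
Then $N/K\to\theta:=1/(1+r)\in(0,1)$. Let $\rho$ be the uniform probability measure
on the unit disc, and put $L_K(f)=\frac1K\sum_jf(z_j)$. The large deviation principle
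for the Ginibre gas \cite[\S5.4]{HiaiPetz} has speed $K^2$ and a good rate function
that vanishes only at $\rho$. Hence, for each bounded continuous $f:\C\to\R$ and each
$\delta>0$, there is a $c>0$ such that
\begin{equation}\label{LDP}
 \mathbf P_K\big(|L_K(f)-\rho(f)|\geq\delta\big)\leq\ee^{-cK^2}
 \qquad\text{for all large }K\,.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $f:\C\to\R$ be continuous, with $|f(z)|\leq C(1+|z|^2)$. Then
\begin{equation}\label{lin}
 \limsup\frac1{\eps K^2}\log\mathbf E_K\exp\big(\eps K^2L_K(f)\big)\leq\rho(f)\,,
\end{equation}
and $L_K(f)\to\rho(f)$ in probability.
\end{lemma}

\begin{proof}
If $f$ is bounded, \eqref{LDP} bounds the expectation by
\[
 \exp\big(\eps K^2(\rho(f)+\delta)\big)+\exp\big(\eps K^2\|f\|_\infty-cK^2\big)\,.
\]
Since $\eps\to0$, the second term is eventually the smaller one. As
$\eps K^2\to\infty$ and $\delta$ is arbitrary, \eqref{lin} follows. For
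$f=a|z|^2$, rescaling shows that the expectation is $(1-a\eps)^{-K(K+1)/2}$, so
\eqref{lin} holds because $\rho(|z|^2)=1/2$.

In general, let $f_0=\max(f-C|z|^2,-3C)$. This function is bounded and continuous,
and $f\leq f_0+C|z|^2$, with equality on the unit disc. The Cauchy--Schwarz
inequality reduces \eqref{lin} to the two cases above, applied to $2f_0$ and
$2C|z|^2$. Convergence in probability follows from \eqref{lin} for $\pm f$ and
Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:eN}
Let $y_1,\dots,y_K>0$ and $S=\min_{\tau>0}\tau^{-N}\prod_j(1+\tau y_j)$. Then
\[
 S/(K+1)\leq e_N(y_1,\dots,y_K)\leq S\,.
\]
\end{lemma}

\begin{proof}
The minimum is attained because $0<N<K$. The number
$\tau^Ne_N(y)/\prod_j(1+\tau y_j)$ is the probability that a sum of independent
Bernoulli variables with means $\tau y_j/(1+\tau y_j)$ equals $N$. At the minimizing
$\tau$, this sum has mean $N$. When the mean of a sum of independent Bernoulli
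variables is an integer, it is also a most likely value \cite{Darroch}. The
probability therefore lies between $1/(K+1)$ and $1$.
\end{proof}

For $\kappa=(\kappa_3,\kappa_4)\in\R^2$, let
$V_\kappa(z)=\kappa_3(\im z)^2+\kappa_4(\re z)^2$. The quantity that we need for
Proposition \ref{prop:gas} is
\[
 F_K(\kappa)=\frac1{\eps K^2}\log\mathbf E_K\,e_N\big[\ee^{-\eps KV_\kappa}\big]\,.
\]
To describe its limit, put $\varphi_\beta(y)=\beta^{-1}\log(1+\ee^{\beta y})$ and
$\varphi_\infty(y)=\max(y,0)$, and define
\[
 \psi(t,\kappa)=\int\varphi_\beta(t-V_\kappa)\,\dd\rho-\theta t\,,\qquad
 F(\kappa)=\min_{t\in\R}\psi(t,\kappa)\,.
\]
The minimum exists, since $\psi\to\infty$ as $t\to\pm\infty$.

\begin{proposition}\label{prop:F}
For every $\kappa\in\R^2$ one has $F_K(\kappa)\to F(\kappa)$. If $\kappa\neq0$, then
\begin{equation}\label{gradF}
 \frac{\partial F_K}{\partial\kappa_\mu}(\kappa)\longrightarrow
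 -\int\frac{\partial V_\kappa}{\partial\kappa_\mu}\,\varphi_\beta'(t_*-V_\kappa)\,\dd\rho
 \qquad(\mu=3,4)\,,
\end{equation}
where $t_*$ is the unique solution of $\int\varphi_\beta'(t_*-V_\kappa)\,\dd\rho=\theta$.
\end{proposition}

\begin{proof}
Fix $\kappa$ and a minimizer $t_*$ of $\psi(\cdot,\kappa)$. Consider the random
function
\[
 \psi_K(t)=L_K\big(\varphi_\beta(t-V_\kappa)\big)-\frac NK\,t\,.
\]
The derivative of $\varphi_b(y)$ with respect to $1/b$ is the entropy of a Bernoulli
variable, so it lies in $[0,\log2]$. Hence $\varphi_{\eps K}\to\varphi_\beta$
uniformly on $\R$. Lemma \ref{lem:eN}, with $\tau=\ee^{\eps Kt}$, now gives
\begin{equation}\label{minpsi}
 \frac1{\eps K^2}\log e_N\big[\ee^{-\eps KV_\kappa}\big]=\min_t\psi_K(t)+o(1)\,,
\end{equation}
with an error that is uniform in $z_1,\dots,z_K$. We proceed in three steps.
\begin{itemize}\setlength\itemsep{.4em}
\item \textit{Upper bound.} Bound the minimum in \eqref{minpsi} by $\psi_K(t_*)$ and
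apply \eqref{lin} to $f=\varphi_\beta(t_*-V_\kappa)$. This yields
$\limsup F_K(\kappa)\leq F(\kappa)$.

\item \textit{Lower bound.} The functions $\psi_K$ are convex and $1$-Lipschitz. By
Lemma \ref{lem:lin} they converge in probability to $\psi(\cdot,\kappa)$ at each
point, hence uniformly on compact intervals. Choose $t_-<t_*<t_+$ with
$\psi(t_\pm,\kappa)>F(\kappa)$. By convexity, $\psi_K$ attains its minimum in
$[t_-,t_+]$ with probability tending to one. Thus $\min\psi_K\to F(\kappa)$ in
probability. For $\delta>0$ and large $K$, \eqref{minpsi} then implies
\[
 \mathbf E_K\,e_N\big[\ee^{-\eps KV_\kappa}\big]\geq\tfrac12\exp\big(\eps K^2(F(\kappa)-\delta)\big)\,,
\]
and so $\liminf F_K(\kappa)\geq F(\kappa)$.

\item \textit{Derivatives.} If $\kappa\neq0$, the level sets of $V_\kappa$ are
$\rho$-null. By dominated convergence $\psi$ is then differentiable at
$(t,\kappa)$ for all $t$, also when $\beta=\infty$. The equation for $t_*$ is
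$\partial_t\psi=0$. Its solution is unique, because
$t\mapsto\int\varphi_\beta'(t-V_\kappa)\,\dd\rho$ is strictly increasing as long as
its values lie in $(0,1)$. Since $\psi$ is jointly convex, $F$ is convex. It lies
below $\psi(t_*,\cdot)$ and touches this function at $\kappa$. So $F$ is
differentiable at $\kappa$, with gradient $\nabla_\kappa\psi(t_*,\kappa)$, which is the
right side of \eqref{gradF}.

Each $F_K$ is a positive multiple of the logarithm of the Laplace transform of a
positive measure. It is thus smooth and convex on
$\{\kappa_3,\kappa_4>-1/\eps\}$. If differentiable convex functions converge
pointwise on an open convex set to a differentiable function, their gradients
converge too \cite[Thm.~25.7]{Rockafellar}. Apply this on a disc around $\kappa$
that does not contain $0$.\qedhere
\end{itemize}
\end{proof}

\section{The vacua of the large-$N$ model}\label{sec:vacua}

For a source $\kappa\in\R^4$ and $\omega\in S^3$, let
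$Q_\kappa(\omega)=\sum_\mu\kappa_\mu\omega_\mu^2$. The \textit{occupation profile} is
\begin{equation}\label{profile}
 n_\beta(\omega)=\frac1{1+\ee^{\beta(Q_\kappa(\omega)-t)}}\quad(\beta<\infty)\,,
 \qquad n_\infty=\text{indicator of }\ \Omega_\kappa:=\{Q_\kappa<t\}\,,
\end{equation}
where in each case $t$ is fixed by $\int_{S^3}n_\beta\,\dd\omega=1/(1+r)$. We call
$\Omega_\kappa$ the \textit{droplet}.

\begin{thm}\label{thm:main}
Let $\kappa$ be an axial source. Along every sequence that satisfies \eqref{regime},
\begin{align}
 \lambda_\mu(\one+\eps\kappa)&\longrightarrow
 \frac12+2(1+r)^2\int_{S^3}\omega_\mu^2\,n_\beta(\omega)\,\dd\omega
 \qquad(\mu=1,\dots,4)\,,\label{main}\\
 \frac1{N^2}\log\Z(\one+\eps\kappa)&\longrightarrow
 \frac{(1+r)^2}2\log(1+r)-\frac{r^2}2\log r+\Big(\log2-\frac32\Big)r\,.\label{free}
\end{align}
\end{thm}

\begin{proof}
After a permutation, $\kappa_1=\kappa_2$. Write
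\[
 \one+\eps\kappa=(1+\eps\kappa_1)\big(\one+\eps'(\kappa-\kappa_1\one)\big)\,,\qquad
 \eps'=\eps/(1+\eps\kappa_1)\,.
\]
The sequence $\eps'$ satisfies \eqref{regime} with the same $\beta$, and subtracting
$\kappa_1\one$ does not change $n_\beta$. By Lemma \ref{lem:sym}, the prefactor
affects neither limit. We may therefore assume $\kappa=(0,0,\kappa_3,\kappa_4)$ with
$(\kappa_3,\kappa_4)\neq0$.

Proposition \ref{prop:gas} applies to $m=\one+\eps\kappa$, with $U=\eps V_\kappa$.
Inserting \eqref{gas} in \eqref{virial} gives, for $\mu=3,4$, the exact formula
\[
 \lambda_\mu=\Big(1-\frac1N\Big)\bigg(\frac1{m_\mu}-\frac{m_\mu^{-2}}{m_3^{-1}+m_4^{-1}}\bigg)
 -\frac{2K^2}{N^2}\,\frac{\partial F_K}{\partial\kappa_\mu}\,.
\]
The first term tends to $1/2$, and the limit of the second is given by
\eqref{gradF}. The map $\omega\mapsto z=\omega_4+\ii\omega_3$ sends $\dd\omega$ to
$\rho$, because $\omega_3^2+\omega_4^2$ is uniformly distributed on $[0,1]$. Under
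this map $V_\kappa$ becomes $Q_\kappa$, and $\varphi'_\beta(t_*-V_\kappa)$ becomes
$n_\beta$. This proves \eqref{main} for $\mu=3,4$.

Both sides of \eqref{main} take the same value for $\mu=1$ as for $\mu=2$. The right
sides add up to $2+2(1+r)$, which by \eqref{virial} is the limit of
$\sum_\mu m_\mu\lambda_\mu$. This proves \eqref{main} for $\mu=1,2$.

Finally, \eqref{gas} and the convergence of $F_K$ show that
$\log\Z(m)-\log\Z(\one)=O(\eps N^2+N)$. The limit \eqref{free} follows from
\eqref{Zone} and $\log\prod_{j\leq n}j!=\frac12n^2\log n-\frac34n^2+O(n\log n)$.
\end{proof}

Finite values of $\beta$ describe the crossover at $\eps\sim1/N$. The vacua
correspond to $\beta=\infty$.

\begin{corollary}\label{cor:vacua}
For every $r>0$ the $\SO(4)$ symmetry is spontaneously broken. More precisely, for
axial sources $\kappa$ and $\kappa'$ the following holds.
\begin{enumerate}\setlength\itemsep{.2em}
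\item[(a)] $\kappa$ selects the vacuum $\Lambda(\kappa)$ given by \eqref{intro} with
$\Omega=\Omega_\kappa$.
\item[(b)] $\Lambda(\kappa)=\Lambda(\kappa')$ if and only if $\kappa'=a\kappa+b\one$
for some $a>0$ and $b\in\R$.
\item[(c)] $\Lambda_\mu(\kappa)=\Lambda_\nu(\kappa)$ if and only if
$\kappa_\mu=\kappa_\nu$.
\item[(d)] $2\leq\Lambda_\mu(\kappa)+\Lambda_\nu(\kappa)\leq2+2r$ for $\mu\neq\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) failed, we could choose $\eps_k\to0$ and then $N_k\geq k/\eps_k$ such that the
extents stay away from $\Lambda(\kappa)$. This contradicts Theorem \ref{thm:main}
with $\beta=\infty$.

Sources related as in (b) have the same droplet. Conversely, suppose that
$\Lambda(\kappa)=\Lambda(\kappa')$, and let $t,t'$ be the thresholds of the two
droplets. These have the same measure and the same integrals of each
$\omega_\mu^2$, so
\[
 \int_{S^3}(Q_\kappa-t)\,(1_{\Omega_{\kappa'}}-1_{\Omega_\kappa})\,\dd\omega=0\,.
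\]
The integrand is non-negative and $\{Q_\kappa=t\}$ is a null set. Hence the droplets
agree up to a null set. In the coordinates $y_\mu=\omega_\mu^2$, the functions
$Q_\kappa-t$ and $Q_{\kappa'}-t'$ are affine on the $3$-simplex. Each takes both
signs, and their signs agree almost everywhere. They are therefore positive
multiples of each other, which proves (b).

For (c), let $\kappa'$ be $\kappa$ with the entries $\mu$ and $\nu$ exchanged. Then
$\Lambda_\mu(\kappa)=\Lambda_\nu(\kappa)$ means $\Lambda(\kappa')=\Lambda(\kappa)$.
The two sources have the same largest and the same smallest entry, so by (b) this
happens exactly when $\kappa'=\kappa$. In particular $\Lambda(\kappa)$ is not a
multiple of $\one$, and the symmetry is broken.

For (d), recall that $\omega_\mu^2+\omega_\nu^2$ is uniform on $[0,1]$. Its integral
over a set of measure $\theta=1/(1+r)$ lies between $\theta^2/2$ and
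$\theta-\theta^2/2$. Insert these bounds in \eqref{intro}.
\end{proof}

The sources $(0,0,\cos\vartheta,\sin\vartheta)$ thus select a circle of distinct
vacua. Two of these can be related by a rotation only if their extents differ by a
permutation, so there is a continuum of inequivalent ones. By \eqref{free}, the free
energy has the same limit along all of them.

\begin{example}[The two $\SO(3)$ vacua]
For $\kappa=(0,0,0,1)$ the droplet is a band $\{|\omega_4|<\sin\phi\}$ around the
equator. The coordinate $\omega_4$ has density $\frac2\pi(1-\omega_4^2)^{1/2}$. So the
band has measure $(2\phi+\sin2\phi)/\pi$, and the integral of $\omega_4^2-\frac14$
over it is $-\frac1\pi\sin\phi\cos^3\phi$. Therefore
\begin{equation}\label{oblate}
 \Lambda_4=1+\frac r2-\frac2\pi(1+r)^2\sin\phi\,\cos^3\phi\,,\qquad
 2\phi+\sin2\phi=\frac\pi{1+r}\,.
\end{equation}
For $\kappa=(0,0,0,-1)$ the droplet is the complement of a band, and
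\[
 \Lambda_4=1+\frac r2+\frac2\pi(1+r)^2\sin\phi\,\cos^3\phi\,,\qquad
 2\phi+\sin2\phi=\frac{\pi r}{1+r}\,.
\]
In both cases $\phi\in(0,\pi/2)$ and
$\Lambda_1=\Lambda_2=\Lambda_3=(4+2r-\Lambda_4)/3$. Expanding \eqref{oblate} around
$\phi=\pi/2$ gives
\[
 \Lambda_4=1-r+\frac65\Big(\frac{3\pi}4\Big)^{2/3}r^{5/3}+O(r^2)\qquad(r\to0)\,.
\]
The linear term is that of \cite{Nishimura}. The next one shows that the first-order
result cannot be continued to a power series in $r$.
\end{example}

\begin{table}[h]
\begin{tabular}{llll}
\toprule
\textsc{Source}&\textsc{Unbroken}&\textsc{Extents from \eqref{intro}}&\textsc{Gaussian expansion}\\
\midrule
$(0,0,0,1)$&$\SO(3)$&$(1.762,1.762,1.762,0.713)$&$(1.75,1.75,1.75,0.75)$\\
$(0,0,1,1)$&$\SO(2)\times\SO(2)$&$(2,2,1,1)$&$(2.1,2.1,1.0,0.8)$\\
$(0,0,0,-1)$&$\SO(3)$&$(1.238,1.238,1.238,2.287)$&\\
\bottomrule
\end{tabular}
\vspace{.2cm}
\caption{The vacua with enhanced symmetry at $r=1$. The last column lists the
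estimates from the $\SO(3)$ ansatz and the $\SO(2)$ ansatz \cite{NOS,AAN}.}
\label{tab}
\end{table}

Table \ref{tab} compares our values with the Gaussian expansion. The estimate from the
$\SO(3)$ ansatz is close to the exact value. The estimate from the $\SO(2)$ ansatz
lies near the vacuum $(2,2,1,1)$, but it exceeds the bound
$\Lambda_1+\Lambda_2\leq4$ of Corollary \ref{cor:vacua}(d). It is therefore not the
vacuum selected by any source that preserves $\SO(2)$.

\section{Conclusions}\label{sec:concl}

When two masses coincide, the complex integral that defines Nishimura's model equals
the partition function of a planar Coulomb gas, with one charge for each color and one
for each flavor. At the symmetric point the two species are mixed, with an entropy of
order $N$. An anisotropy of size $\eps$ lets the gas gain an energy of order
$\eps N^2$ by separating them, so they separate as soon as $\eps\gg1/N$. The
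region occupied by the color charges is the projection of the droplet, and its shape
depends on the direction of the anisotropy but not on its size. This accounts for
the spontaneous breaking of $\SO(4)$ at every $r>0$, for the continuum of vacua, and
for the equality of the free energies of the $\SO(3)$ and $\SO(2)$ vacua.

\section{Outlook}\label{sec:outlook}

\begin{itemize}\setlength\itemsep{.4em}
\item The right side of \eqref{main} makes sense for four distinct masses, the
setting of the simulations in \cite{IN}. We conjecture that the formula remains true
there, in which case a generic source leaves no continuous symmetry. Our proof does
not cover this case, since Lemma \ref{lem:dual} needs $Y$ to be a Ginibre matrix.
By Lemma \ref{lem:sym}, Proposition \ref{prop:gas} determines $\Z$ only up to a
multiple of $\prod_{\mu<\nu}(m_\mu^{-1}-m_\nu^{-1})^2$, that is, through order eleven
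around the symmetric point.
\item Example \ref{ex:qbin} and the crossover in Theorem \ref{thm:main} give exact
targets for algorithms that address the sign problem. The former holds at every $N$,
so a comparison with it requires no extrapolation in the matrix size.
\item In six or ten dimensions, or with the commutator action of the IKKT model, we
know of no analogous positive representation. Whether the vacua of those models are
also degenerate remains open.
\end{itemize}

\appendix
\section{Proofs of the Gaussian lemmata}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:Schur}]
Let $k=|\alpha|$, and let the symmetric group $S_k$ act on $(\C^n)^{\otimes k}$.
Denote by $\chi_\alpha$ its irreducible character, of degree $d_\alpha=k!/h_\alpha$,
and by $\Pi_\alpha=h_\alpha^{-1}\sum_\pi\chi_\alpha(\pi^{-1})\pi$ the isotypic
projection. Schur--Weyl duality gives
\[
 \Tr(\Pi_\alpha P^{\otimes k})=d_\alpha s_\alpha(P)\,,\qquad
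 \Tr(\pi Q^{\otimes k})=\sum_{|\gamma|=k}\chi_\gamma(\pi)\,s_\gamma(Q)\,.
\]
By Wick's theorem,
\[
 \E\,(G^*QG)^{\otimes k}=v^k\sum_{\pi\in S_k}\Tr(\pi^{-1}Q^{\otimes k})\,\pi
 =v^k\sum_{|\gamma|=k} h_\gamma\, s_\gamma(Q)\,\Pi_\gamma\,.
\]
Multiplying by $\Pi_\alpha P^{\otimes k}/d_\alpha$ and taking the trace proves
\eqref{SchurA}.

In \eqref{SchurB}, invariance under $G\mapsto\ee^{\ii\vartheta}G$ makes the
expectation vanish unless $|\gamma|=k$. In that case Wick's theorem gives
\[
 \E\,\Tr(\Pi_\alpha G^{\otimes k})\Tr\big(\Pi_\gamma (G^*)^{\otimes k}\big)
 =v^k\sum_{\pi\in S_k}\Tr(\Pi_\alpha\pi\Pi_\gamma\pi^{-1})
 =\delta_{\alpha\gamma}\,v^kk!\,d_\alpha s_\alpha(1_n)\,.
\]
Dividing by $d_\alpha d_\gamma$ proves \eqref{SchurB}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:J}]
Let $\xi$ have density $\pi^{-1}\sqrt{pq}\,\exp(-p(\im\xi)^2-q(\re\xi)^2)$. Put
$a=\E|\xi|^2=\frac1{2p}+\frac1{2q}$ and $c=\E\,\xi^2\in\R$. The expansion
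$\ee^{uz-cu^2/2}=\sum_jH_j(z)u^j/j!$ defines monic real polynomials $H_j$ of degree
$j$. Since
\[
 \E\big[\ee^{u\xi-cu^2/2}\,\ee^{w\bar\xi-cw^2/2}\big]=\ee^{auw}\,,
\]
one has $\E\,H_j(\xi)\overline{H_k(\xi)}=\delta_{jk}\,j!\,a^j$. Write
$\Delta(z)=\det(H_{j-1}(z_i))$ and expand. For independent copies
$\xi_1,\dots,\xi_n$ of $\xi$ this gives
$\E|\Delta(\xi_1,\dots,\xi_n)|^2=n!\prod_{j<n}j!\,a^j$, which is the claim.
\end{proof}

\end{document}
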